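# Shift stability and uniform convergence of the bivariate current status MLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonparametric maximum likelihood estimator of a bivariate distribution function from current status data, a two-dimensional counterpart of isotonic regression with binary responses. Its convergence rate has been known in integrated loss, but whether it attains the cube-root rate at a point has been an open problem. For smooth positive densities of the event and inspection times, we prove that its maximal error on any interior square is of order $n^{-1/3}$, up to a logarithmic factor. The main tool is an approximate symmetry of the likelihood, which shows that the bias changes very little under translation. This controls the error on every rectangular window, and the shape constraint turns the window bounds into a uniform band.

## 1 Introduction

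In a current status study, each subject is inspected once, and we learn only whether an event has already occurred. With one event per subject, the nonparametric maximum likelihood estimator (MLE) of the distribution function is the isotonic regression of these binary answers on the inspection times.

With two events, we have event times $X=(X_1,X_2)$ and inspection times $T=(T_1,T_2)$, independent of $X$, both in $[0,1]^2$. We observe $Z=(T,\sigma)$, where $\sigma_j=-1$ if $X_j\le T_j$ and $\sigma_j=+1$ otherwise. An observation $z=(t,\sigma)$ therefore tells us that $X$ lies in the quadrant
$$Q(z)=\{x\in[0,1]^2:\ x_j\le t_j\text{ if }\sigma_j=-1,\quad x_j>t_j\text{ if }\sigma_j=+1\}.$$
Write $p_\mu(z)=\mu(Q(z))$. Given i.i.d. observations $Z_1,\dots,Z_n$, an MLE $\widehat\mu$ is any solution of the problem
$$\text{Maximize }\ \sum_i\log p_\mu(Z_i)\ \text{ over probability measures $\mu$ on }[0,1]^2.$$
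Let $\mu_0$ be the law of $X$. We write $F_0,p_0$ for its distribution function and quadrant probabilities, and $\widehat F,\widehat p$ for those of $\widehat\mu$.

This is a binary regression problem in which the fit must give nonnegative mass to every rectangle. We show that the second dimension costs at most a logarithmic factor: for smooth positive densities, with high probability,
$$\sup_{t\in[\delta,1-\delta]^2}\big|\widehat F(t)-F_0(t)\big|\le Cn^{-1/3}(\log n)^K.$$

### 1.1 Background

In one dimension, the MLE has pointwise rate $n^{-1/3}$ and a known limit law [11]. Yang and Barber [22] obtained uniform finite-sample bounds for isotonic regression in two steps. They showed that isotonic projection contracts a sliding window norm, and then used monotonicity to pass from window averages to points. They asked whether this approach extends to other shape constraints, including two-dimensional ones.

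For bivariate current status data, the *global* theory is well developed. Consistency is proved in [18, 23], and computation is treated in [14]. Gao and Wellner [9] proved that the Hellinger error is $O_P(n^{-1/3})$ up to logarithms. Fang, Guntuboyina and Sen [7] obtained the corresponding $\ell_2$ rate for least squares under the related constraint of entire monotonicity.

Much less is known *locally*. Song [18] gave a local minimax lower bound of order $n^{-1/3}$. Groeneboom [10] constructed a plug-in estimator with this pointwise rate, although it is not a distribution function, and posed the question of whether the MLE attains the rate as well. To our knowledge, that question has remained open.

The usual method for local bounds is to construct a feasible local perturbation of the fit; see [15] for a recent general treatment. The difficulty here is that a single point is affected by rectangles of all aspect ratios, some of which cross the whole square. The weaker constraint of coordinatewise monotonicity leads to a different problem with slower rates; see [4, 12].

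**Main contributions.** We prove (1) a shift stability theorem for the MLE, which takes the place of the one-dimensional contraction property, and (2) upper and lower bounds on its uniform error that match up to logarithms. In particular, the answer to Groeneboom's question is yes, up to a logarithmic factor, for smooth positive densities.

Two ideas are borrowed from other fields. The use of two opposite deformations, whose first-order costs cancel, comes from Pfister's approach to the Mermin–Wagner theorem [16]; it was applied to ground states in random media in [5]. We also need a Gaussian approximation of the kind in [13, 20], for a nonuniform intensity. We construct it using martingale embedding, as in [6].

## 2 Stability under shifts

Throughout, we assume that $X$ and $T$ have densities $f$ and $g$ that are strictly positive and of class $C^4$ on $[0,1]^2$.

Fix $\delta\in(0,1/10]$ and $A>0$, and set
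$$J=[\delta/2,1-\delta/2]^2,\qquad \eta=n^{-1/3}.$$
The constants $c,C>0$ depend only on $f,g,\delta,A$. The letter $L$ denotes a quantity $C(\log n)^K$, where $K$ is a numerical constant. All of these may change from line to line. "With high probability" means with probability at least $1-n^{-A}$ for all large $n$. Since $A$ is arbitrary, we may intersect polynomially many such events.

It is convenient to replace the sample with a Poisson process $N$ of intensity
$$\lambda(z)=n\,p_0(z)g(t).$$
Conditionally on $|N|=n$, this is the original sample, and $\mathbb P\{|N|=n\}\ge cn^{-1/2}$. High-probability statements therefore transfer to the original model. We work with $N$ from now on.

Let $\ell_1(z),\ell_2(z)$ be the side lengths of $Q(z)$, so that $p_0\asymp\ell_1\ell_2$. Choose powers of two $\epsilon\le\delta/4$ and $y_0\asymp(\log n)^2/\sqrt n$. We divide the sample space into corner, edge and regular parts:
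$$\mathcal C=\{\ell_1\vee\ell_2<\epsilon\},\qquad \mathcal E=\{\ell_1\vee\ell_2\ge\epsilon,\ \ell_1\wedge\ell_2<y_0\},\qquad \mathcal R=(\mathcal C\cup\mathcal E)^c.$$
Let $N_{\rm out}$ be the restriction of $N$ to $\mathcal C\cup\mathcal E$. For a measurable choice of MLE, define the error and its conditional mean,
$$u=\widehat F-F_0,\qquad b(t)=\mathbb E[u(t)\mid N_{\rm out}].$$
Our first result says that the bias $b$ is nearly invariant under translation.

**Theorem 1.** *There is a constant $s_0\in(0,1/4]$ such that, with high probability, $\|b\|_{L^2([0,1]^2)}\le L\eta$ and*
$$\big\|b(\cdot+se_j)-b\big\|_{L^2(J)}\le L\big(|s|\eta+n^{-1/2}\big)\qquad\text{for all }|s|\le s_0,\ j=1,2.$$

The proof is in Section 5. The idea is to move the estimate and the noise together, once by $s$ and once by $-s$, while preserving the law of the data. The two changes in log-likelihood cancel to first order. The expected maximum log-likelihood does not change at all, so both moved estimates must be nearly optimal.

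## 3 The sliding window norm

For a function $w$ on $J$, let $\overline w_R$ be its average over an axis-parallel rectangle $R$. Following [22], we measure errors through window averages:
$$\|w\|^{\sf SW}_a=\sup\big\{|\overline w_R|:\ R\subset J,\ |R|\ge a\big\}.$$
The windows may have any aspect ratio.

Theorem 1 prevents the bias from concentrating on a single window.

**Lemma 1.** *With high probability, $\|b\|^{\sf SW}_\eta\le L\eta$.*

*Proof.* Put $\operatorname{rms}(R)=\|b\|_{L^2(R)}/\sqrt{|R|}$. Take $R\subset J$ with $|R|\ge\eta$, and suppose that its shorter side has length $s\le s_0$. At least one of the two translates of $R$ by $\pm s$, in the direction of that side, lies in $J$. Call it $R'$.

We have $s\le\sqrt{|R|}$ and $n^{-1/2}=\eta^{3/2}\le\eta\sqrt{|R|}$. Theorem 1 therefore gives $|\operatorname{rms}(R)-\operatorname{rms}(R')|\le L\eta$, and so
$$\operatorname{rms}(R)\le\operatorname{rms}(R\cup R')+L\eta.$$
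After $O(\log n)$ such doublings, both sides exceed $s_0$. At that point the global $L^2$ bound gives $\operatorname{rms}\le L\eta$. Finally, $|\overline b_R|\le\operatorname{rms}(R)$. ∎

The random part of the error has the same size. This lemma, and the remaining lemmas, are proved in Appendix A.2.

**Lemma 2.** *With high probability, every MLE satisfies $\|\widehat F-F_0-b\|^{\sf SW}_\eta\le L\eta$.*

## 4 Estimation bands

We next give a deterministic inequality that passes from windows to points. Monotonicity alone would require a window that is short in both directions. By using the sign of the mixed differences, we need only its area to be small. The proof is a one-sided version of the telescoping sum behind sparse grids [17].

**Theorem 2.** *For every distribution function $F$ on $[0,1]^2$ and every $0<a\le\delta^2/4$,*
$$\sup_{t\in[\delta,1-\delta]^2}|F(t)-F_0(t)|\le C\log(1/a)\Big(\|F-F_0\|^{\sf SW}_a+a\Big).$$

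*Proof.* Put $w=F-F_0$ and $S=\|w\|^{\sf SW}_a$. Let $h_j=2^{j+1}a/\delta$, and let $k$ be the largest index with $h_k\le\delta/2$. For $t\in[\delta,1-\delta]^2$, define
$$U_j(y)=\frac1{h_j}\int_{t_1}^{t_1+h_j}w(x,y)\,dx.$$
Since $F$ is monotone and $F_0$ is Lipschitz, $w(t)\le U_0(t_2)+Ca$. For the same reason, averaging over $y\in[t_2,t_2+a/h_k]$ gives $U_k(t_2)\le S+Ca$.

For $j<k$, we have
$$U_{j+1}(y)-U_j(y)=\frac1{2h_j}\int_{t_1}^{t_1+h_j}\big(w(x+h_j,y)-w(x,y)\big)\,dx.$$
The increment $F(x+h_j,y)-F(x,y)$ is nondecreasing in $y$, and the corresponding increment of $F_0$ is $Ch_j$-Lipschitz in $y$. Averaging over $y\in[t_2-a/h_j,t_2]$ thus gives
$$U_{j+1}(t_2)-U_j(t_2)\ge-S-Ca.$$
All windows used here lie in $J$ and have area $a$. Summing over $j$ proves the upper bound on $w(t)$. The lower bound follows in the same way, with all windows placed to the left of $t$ and below it. ∎

### 4.1 Convergence rates

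We can now prove our main result.

**Theorem 3.** *With high probability, every MLE satisfies*
$$\sup_{t\in[\delta,1-\delta]^2}\ \max_\sigma\ \big|\widehat p(t,\sigma)-p_0(t,\sigma)\big|\le Cn^{-1/3}(\log n)^K.$$
*In particular, this bound holds for $\widehat F-F_0$ on $[\delta,1-\delta]^2$, and for both marginal distribution functions on $[\delta,1-\delta]$.*

*Proof.* Lemmas 1 and 2 give $\|\widehat F-F_0\|^{\sf SW}_\eta\le L\eta$. Applying Theorem 2 with $a=\eta$ proves the claim for $\sigma=(-1,-1)$. The other three cases follow by reflection, since it makes no difference to the arguments whether the sides of a quadrant are open or closed. Each marginal is a sum of two quadrant probabilities. ∎

The exponent $1/3$ describes the actual error of the MLE.

**Theorem 4.** *For every closed square $I\subset(0,1)^2$ of positive area, there is $c_I>0$ such that, with high probability, every MLE satisfies*
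$$\sup_{t\in I}\ \max_\sigma\ \big|\widehat p(t,\sigma)-p_0(t,\sigma)\big|\ge c_I\,n^{-1/3}.$$

This is proved in Appendix A.1.

**Comparison to existing work.** The Hellinger bound of [9], combined with monotonicity, gives a uniform interior rate of $n^{-1/6}$, up to logarithms. It also gives $\|u\|^{\sf SW}_a\le L\eta/\sqrt a$, which improves the rate to $n^{-2/9}$ through Theorem 2. The remaining step to $n^{-1/3}$ comes from shift stability. Theorem 3 covers all maximizers, however their mass is placed within regions that the likelihood does not distinguish.

## 5 Proof for shift stability

We first introduce some notation. For a finite measure $\mu$, let $r_\mu=p_\mu/p_0-1$, and define
$$M_N(\mu)=\int\log(1+r_\mu)\,dN-\int r_\mu\,d\lambda.$$
The last integral equals $n(\mu([0,1]^2)-1)$. Hence the maximizers of $M_N$ over finite nonnegative measures are the measures $\widetilde\mu=(|N|/n)\widehat\mu$. The maximum $M_N^*$ is nonnegative. We write $\|\phi\|_\lambda^2=\int_{\mathcal R}\phi^2\,d\lambda$.

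Partition $\mathcal R$ into $O(\log n)$ *boxes*. For each $\sigma$, in the coordinates $(\ell_1,\ell_2)$, these are
$$[\epsilon,1]^2,\qquad[\epsilon,1]\times[y,2y],\qquad[y,2y]\times[\epsilon,1]\qquad(y\text{ dyadic},\ y_0\le y<\epsilon).$$
On each box, $p_0$ and $\lambda$ vary by a bounded factor.

If $\phi(t)=\nu\{x\le t\}$ on a box $B$, for a signed measure $\nu$ on $B$, let $\|\phi\|_B$ be the total variation of $\nu$. This is the Hardy–Krause norm [1]. Put $\|\phi\|_{\sf HK}=\max_B\|\phi\|_B$. For $\mu\ge0$, bounded $\alpha$, and $\Phi$ of class $C^2$ on an interval containing the range of $\phi$, we have
$$\|\phi\phi'\|_B\le\|\phi\|_B\|\phi'\|_B,\qquad\|p_{\alpha\mu}\|_B\le4\|\alpha\|_\infty\sup_Bp_\mu,\qquad\|\Phi\circ\phi\|_B\le C\|\Phi\|_{C^2}(1+\|\phi\|_B)^2.\tag{1}$$
The first two inequalities follow by checking quadrant indicators. For the third, mollify, use
$$\partial_1\partial_2\Phi(\phi)=\Phi'\,\partial_1\partial_2\phi+\Phi''\,\partial_1\phi\,\partial_2\phi,$$
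and note that $\int\sup_y|\partial_1\phi|\,dx$ and $\int\sup_x|\partial_2\phi|\,dy$ are at most $\|\phi\|_B$.

We need two lemmas. The first keeps the logarithm in the likelihood under control near the boundary.

**Lemma 3.** *With high probability, $\big||N|/n-1\big|\le Ln^{-1/2}$, $N(\mathcal E)\le L$, and $\min_ip_0(Z_i)\ge n^{-C}$. Moreover, every MLE satisfies*
$$\int\big(\sqrt{\widehat p}-\sqrt{p_0}\big)^2dz\le L\eta^2,\qquad\frac{p_0}{L}\le\widehat p\le Cp_0\ \text{ on }\mathcal R,\qquad\widehat p\le Cy_0\ \text{ on }\mathcal E.$$

The second lemma approximates the data by Gaussian white noise $W$ of intensity $\lambda$ on $\mathcal R$. We take the version of $W$ that is continuous on rectangles. Then $W(\phi)$ is defined pathwise whenever $\|\phi\|_{\sf HK}<\infty$, by integrating against $\nu$.

**Lemma 4.** *There is a coupling of $N|_{\mathcal R}$ with $W$, independent of $N_{\rm out}$, such that with high probability, for all $\phi$ with $\|\phi\|_{\sf HK}\le1$,*
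$$\Big|\int_{\mathcal R}\phi\,d(N-\lambda)-W(\phi)\Big|\le L,\tag{2}$$
$$|W(\phi)|\le L\big(n^{1/3}+n^{1/6}\|\phi\|_\lambda\big),\tag{3}$$
$$\int_{\mathcal R}\phi^2\,dN\ge c\|\phi\|_\lambda^2-L.\tag{4}$$

Call $(N,W)$ *good* if the conclusions of both lemmas hold. Call $N_{\rm out}$ *typical* if, conditionally on it, the pair is good with probability at least $1-n^{-A}$. By Markov's inequality, $N_{\rm out}$ is typical with high probability.

For a good pair and any $\mu$ with $p_\mu\le Cp_0$ on $\mathcal R$, we have the curvature bound
$$M_N^*-M_N(\mu)\ge c\|r_\mu-r_{\widetilde\mu}\|_\lambda^2-L.\tag{5}$$
Indeed, optimality of $\widetilde\mu$ and Taylor's theorem bound the left side from below by
$$\sum_i\frac{(p_\mu-p_{\widetilde\mu})^2}{2(p_\mu\vee p_{\widetilde\mu})^2}(Z_i)\ \ge\ c\int_{\mathcal R}(r_\mu-r_{\widetilde\mu})^2\,dN.$$
Now apply (4), since $\|r_\mu-r_{\widetilde\mu}\|_{\sf HK}\le C$ by (1).

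*Proof of Theorem 1.* Condition on a typical $N_{\rm out}$, and take $A$ large. The bound on $\|b\|_{L^2}$ follows from Lemma 3 and $|u|\le1$. By symmetry, it suffices to consider shifts in the first coordinate.

**Step 1: moving the estimate.** Choose a smooth function $v$, supported in $(\epsilon,1-\epsilon)$, that equals one on $[\delta/2,1-\delta/2]$. Define
$$\tau_s(x)=(x_1+sv(x_1),x_2),\qquad\tau_s'=1+sv'(x_1).$$
Choose $s_0$ so that $|sv'|\le1/2$ for $|s|\le s_0$. Acting on inspection times, $\tau_s$ preserves every box, as well as $\mathcal C$ and $\mathcal E$. Set
$$m_s=\frac{(f\circ\tau_s)\,\tau_s'}{f},\qquad V_s\mu=(\tau_s)_\#(m_s\mu),$$
where $\#$ denotes the image measure. Then $V_s$ preserves nonnegativity, $V_s\mu_0=\mu_0$, and $p_{V_s\mu}\circ\tau_s=p_{m_s\mu}$. Consequently,
$$r^s:=r_{V_s\widetilde\mu}\circ\tau_s=\frac{p_{m_s(\widetilde\mu-\mu_0)}}{p_{m_s\mu_0}}.$$

We claim that, for a good pair and $k=0,1,2$,
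$$\frac1L\le1+r^s\le C\ \text{ on }\mathcal R,\qquad\|\partial_s^kr^s\|_{\sf HK}\le C,\qquad\|\partial_s^kr^s\|_\lambda\le Ln^{1/6}.\tag{6}$$
The first two bounds follow from Lemma 3 and (1).

For the third, put $w=p_{\widetilde\mu}-p_0$ and $\omega=1/(\ell_1\wedge\ell_2+y_0)$. Lemma 3 gives $\int_{\mathcal R\cup\mathcal E}\omega w^2\le L\eta^2$. Let $\alpha=\partial_s^km_s$. In the coordinates $(\ell_1,\ell_2)$, integration by parts gives
$$p_{\alpha(\widetilde\mu-\mu_0)}=\alpha w-\int_0^{\ell_1}(w\,\partial_1\alpha)(x,\ell_2)\,dx-\int_0^{\ell_2}(w\,\partial_2\alpha)(\ell_1,y)\,dy+\int_0^{\ell_1}\!\!\int_0^{\ell_2}w\,\partial_1\partial_2\alpha.$$
These derivatives of $\alpha$ are bounded, and they vanish when the first coordinate is below $\epsilon$. On the remaining region, $\omega\asymp1/(\ell_2+y_0)$, which decreases in $\ell_2$. Applying Cauchy–Schwarz to each integral therefore yields
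$$\int_{\mathcal R\cup\mathcal E}\omega\,p_{\alpha(\widetilde\mu-\mu_0)}^2\le C\int_{\mathcal R\cup\mathcal E}\omega w^2\le L\eta^2.\tag{7}$$
On $\mathcal R$, each $\partial_s^kr^s$ is a sum of terms $p_{\alpha(\widetilde\mu-\mu_0)}/p_0$ multiplied by bounded functions. This proves (6).

**Step 2: moving the data.** On $\mathcal R$, put $\rho_s=(\lambda\circ\tau_s)\tau_s'/\lambda$. Then $\rho_s\asymp1$, and (1) shows that $\rho_s$ and its first two derivatives in $s$ have bounded Hardy–Krause norm. Define
$$W^s(\phi)=W\big(\sqrt{\rho_s}\ \phi\circ\tau_s\big).$$
By a change of variables, $W^s$ is again white noise of intensity $\lambda$.

For $s\ne0$, draw $N^s|_{\mathcal R}$ from the conditional law in Lemma 4, given the white noise $W^s$. Keep $N^s_{\rm out}=N_{\rm out}$. Each of $(N^s,W^s)$ and $(N^{-s},W^{-s})$ then has the same conditional law as $(N,W)$. Let $\Omega$ be the event that all three pairs are good.

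**Step 3: cancellation.** As a candidate for the data $N^s$, take
$$\mu^s=(1-1/n)V_s\widetilde\mu+\mu_0/n.$$
On $\Omega$, we compare $M_{N^s}(\mu^s)$ with $M_N(\widetilde\mu)$, one region at a time.

- On $\mathcal E$, there are at most $L$ observations. At each, $\log(1+r_{\mu^s})\ge-\log n$ and $\log(1+r_{\widetilde\mu})\le C\log n$. The integrals against $\lambda$ are $O(ny_0^2)$. The loss on $\mathcal E$ is thus at most $L$.
- On $\mathcal C\cup\mathcal R$, replacing $V_s\widetilde\mu$ by the mixture $\mu^s$ costs at most $C$.
- On $\mathcal C$, the data are unchanged, and $p_{V_s\widetilde\mu}=p_{\widetilde\mu}$ because these quadrants miss the strip where $v\ne0$.
- On $\mathcal R$, (2) and (6) show that the contribution of $V_s\widetilde\mu$ is $\Psi(s)+O(L)$, where
$$\Psi(s)=W\big(\sqrt{\rho_s}\log(1+r^s)\big)+\int_{\mathcal R}\rho_s\big(\log(1+r^s)-r^s\big)\,d\lambda.$$
Likewise, the contribution of $\mathcal R$ to $M_N(\widetilde\mu)$ is $\Psi(0)+O(L)$.

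By (1) and (6), the function $\partial_s^2\big[\sqrt{\rho_s}\log(1+r^s)\big]$ has Hardy–Krause norm at most $L$. It is bounded pointwise by $L\sum_{k\le2}|\partial_s^kr^s|$, so its $\|\cdot\|_\lambda$ norm is at most $Ln^{1/6}$. The second derivative of the other integrand is bounded by $L\sum_{k\le2}|\partial_s^kr^s|^2$. Hence (3) and (6) give
$$|\Psi(s)+\Psi(-s)-2\Psi(0)|\le Ls^2n^{1/3}.$$

Let $\Gamma_s=M^*_{N^s}-M_{N^s}(\mu^s)$, which is nonnegative. We have shown that, on $\Omega$,
$$\Gamma_s+\Gamma_{-s}\le M^*_{N^s}+M^*_{N^{-s}}-2M^*_N+L(s^2n^{1/3}+1).$$
The three maxima have the same conditional expectation. Their conditional second moments are at most $n^3$, because
$$0\le M_N^*\le\sum_i\log\frac1{p_0(Z_i)}+|N|\log(1+|N|)+n.$$
The contribution of $\Omega^c$ is therefore negligible, and
$$\mathbb E\big[\Gamma_s\mathbf 1_\Omega\mid N_{\rm out}\big]\le L(s^2n^{1/3}+1).\tag{8}$$

**Step 4: comparing the errors.** Let $u^s$ be the error of the MLE computed from $N^s$. On $\Omega$, the curvature bound (5) shows that this MLE is close to $\mu^s$. Also,
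$$(p_{V_s\widetilde\mu}-p_0)\circ\tau_s=w+p_{(m_s-1)(\widetilde\mu-\mu_0)},$$
and (7), integrated in $s$, bounds the $L^2(J)$ norm of the last term by $L|s|\eta$. The normalization by $|N|/n$ and the mixing with $\mu_0$ contribute at most $Ln^{-1/2}$. Thus, on $\Omega$,
$$\|u^s\circ\tau_s-u\|_{L^2(J)}\le C\sqrt{\Gamma_s/n}+L\big(|s|\eta+n^{-1/2}\big).$$
Both $u^s$ and $u$ have conditional mean $b$, and $\tau_s(t)=t+se_1$ on $J$. Taking conditional expectations and using (8) completes the proof. ∎

## 6 Discussion

We have determined the uniform rate of the bivariate current status MLE up to logarithms. The argument rests on a global rate and on deformations that preserve both the constraint and the truth. It may therefore be useful for other estimators with a mixed-difference constraint.

Several questions remain. We have not optimized the power of the logarithm, and we do not obtain a limit distribution or a rate up to the boundary. The smoothness assumptions are used to cancel the two shifts, and we do not know whether they are necessary. Finally, the proof of Lemma 1 uses the fact that the shorter side of a rectangle is at most the square root of its area. This fails for volumes in three or more dimensions, where a further idea is needed.

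## A Additional proofs

We use two standard facts. First, differentiating the likelihood toward a point mass gives
$$D(x):=\sum_i\frac{\mathbf 1\{x\in Q(Z_i)\}}{\widehat p(Z_i)}\le|N|\ \text{ for all }x,\quad\text{with equality for $\widehat\mu$-almost every }x.\tag{9}$$
Second, with high probability, every rectangle $R$ of inspection times with a fixed label $\sigma$ satisfies
$$|N(R)-\lambda(R)|\le C\big(\sqrt{\lambda(R)\log n}+\log n\big).\tag{10}$$
This follows from Bernstein's inequality and a union bound over a grid of mesh $1/n$. The same bound holds for $|W(R)|$, for $R\subset\mathcal R$, using Gaussian tails and the modulus of continuity of the Brownian sheet.

### A.1 Proof of the lower bound (Theorem 4)

Place at least $cn^{1/3}$ disjoint squares of side $h=n^{-1/6}$ in $I$. Within one of these squares, call a rectangle *admissible* if its upper left and lower right vertices lie in the corresponding corner subsquares of side $h/4$. Define
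$$S(R)=\sum_{i:T_i\in R}\frac{\sigma_{i1}\sigma_{i2}}{p_0(Z_i)}.$$
This has mean zero. After rescaling the square, $n^{-1/3}S$ converges to a Brownian sheet [2], with variance parameter bounded above and below uniformly in the location.

By the support theorem for Gaussian measures, the following event has probability bounded away from zero: $S(R)\ge n^{1/3}$ for all admissible $R$, and the square contains at most $Cn^{2/3}$ observations. The squares are independent, so with high probability this event occurs in at least one of them. Fix such a square.

Suppose that the error on $I$ is at most $\gamma n^{-1/3}$. If $\gamma$ is small, then $\widehat\mu$ gives positive mass to both corner subsquares. We can therefore choose an admissible $R$ with $D=|N|$ at its upper left and lower right vertices. By (9), the mixed difference of $D$ over $R$ is nonpositive, so
$$0\ge\sum_{i:T_i\in R}\frac{\sigma_{i1}\sigma_{i2}}{\widehat p(Z_i)}\ge S(R)-C\gamma n^{-1/3}n^{2/3}\ge(1-C\gamma)n^{1/3}.$$
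This is a contradiction for small $\gamma$. ∎

### A.2 Proofs of lemmas

**Proof of Lemma 2.** Condition on a typical $N_{\rm out}$. Consider two good pairs $(N,W)$ and $(N',W')$ with these outer data, such that
$$W'(\phi)=W(\phi)+\int_{\mathcal R}e\phi\,d\lambda,\qquad\|e\|_\lambda\le C\sqrt{\log n}.$$
Let $\widetilde\mu,\widetilde\mu'$ be their maximizers, and write $r,r'$ for the corresponding relative errors. Apply (5) to each pair and add the results. By (2) and Lemma 3,
$$c\|r'-r\|_\lambda^2-L\le\int_{\mathcal R}\log\frac{1+r'}{1+r}\,d(N'-N)\le L\|r'-r\|_\lambda+L.$$
Thus $\|r'-r\|_\lambda\le L$, and the two estimated distribution functions are within $Ln^{-1/2}$ in $L^2(J)$.

Fix $R\subset J$ with $|R|\ge\eta$, and let $m$ be a conditional median of $\overline u_R$. Let $\mathcal A$ be the set of paths $W$ given which there is positive conditional probability that the pair is good and $\overline u_R\le m$. This set has probability at least $1/3$.

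The Gaussian isoperimetric inequality [3] says that the Cameron–Martin neighborhood of $\mathcal A$ of radius $x$ has probability at least $\Phi(\Phi^{-1}(1/3)+x)$, where $\Phi$ is here the normal distribution function. Taking $x=C\sqrt{\log n}$ and using the preceding comparison, we obtain with high probability
$$\overline u_R\le m+\frac{L}{\sqrt{n|R|}}\le m+L\eta.$$
The lower deviation is bounded in the same way. Since $|u|\le1$, we may replace $m$ with the conditional mean $\overline b_R$.

A union bound over a grid of mesh $1/n$ in $J$ handles all windows. Finally, (5) shows that any two MLEs for the same good pair are within $Ln^{-1/2}$ in $L^2(J)$. The bound therefore holds for all of them. ∎

**Proof of Lemma 3.** The statements about $N$ follow from Poisson tail bounds. We assume (10) throughout.

*The Hellinger bound.* This is the argument of [9], with an exponential tail bound. Bivariate distribution functions have $L^2$ bracketing entropy at most $C\gamma^{-1}\log^2(1/\gamma)$ at small radius $\gamma$ [8]. Put $\bar p=(p+p_0)/2$. Then
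$$\big(\sqrt{\bar p}-\sqrt{\bar p'}\big)^2\le\frac{C(p-p')^2}{\ell_1\ell_2}.$$
Use trivial brackets where $\ell_1\wedge\ell_2<n^{-2}$. Elsewhere, the weight $1/(\ell_1\ell_2)$ defines a product measure of mass $O(\log^2n)$. Monotone changes of the two coordinates make this measure uniform and preserve distribution functions. Hence the class of $\bar p$ has Hellinger bracketing entropy at most $L/\gamma$ for $\gamma\ge C/n$.

By [21, Theorem 7.4], such an entropy bound gives probability at most $Ce^{-cn\gamma^2}$ that an MLE has Hellinger error above $\gamma$, provided that $\sqrt n\,\gamma^2\ge C\sqrt{L\gamma}$. Apply this conditionally on $|N|$, with $\gamma=L\eta$.

It follows that, for a suitable $x_0=L\eta$,
$$\widehat p(z)\ge cp_0(z)\qquad\text{whenever }p_0(z)\ge x_0.\tag{11}$$
Otherwise, by monotonicity, the points whose side lengths lie in $[\ell_1/2,\ell_1]\times[\ell_2/2,\ell_2]$ would contribute at least $cp_0(z)^2$ to the Hellinger integral.

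We now improve (11) in three steps. Put $y_1=C\sqrt{\log n/n}$. Say that an observation *agrees with* $x_1$ if $x_1$ lies in the first side of its quadrant. If $x_1\le1/2$, all observations with $\sigma_1=-1$ and $\ell_1\ge1/2$ agree with it. If $x_1>1/2$, the same holds with $\sigma_1=+1$.

*Upper bounds for the marginals.* Let $y_1\le y\le1/4$. Integrate the inequality $D(x_1,2y)-D(x)\le0$ against $\widehat\mu$ over $\{x_2\le y\}$.

Negative terms come only from observations with $T_2<2y$ and $\sigma_2=-1$. There are at most $Cny^2$ of these, and each contributes at most one in absolute value. For each $x_1$, at least $cny$ agreeing observations have $T_2\in[y,2y)$ and $\sigma_2=+1$. Their total contribution is at least $cny\,\widehat\mu\{x_2\le y\}$. Hence
$$\widehat\mu\{x_2\le y\}\le Cy.$$
The same holds along all four edges. This proves the upper bounds on $\widehat p$ in the lemma.

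*Lower bounds for the marginals.* Let $q(\kappa)$ be the $\kappa$-quantile of $x_2$ under $\widehat\mu$. By (11), $q(\kappa_0)\le1/2$ for a small constant $\kappa_0$. For $y_1\le\kappa\le\kappa_0$, let $\nu\le\widehat\mu$ consist of the lowest mass $\kappa$ in this coordinate. Integrate $D(x_1,0)-D(x)\le0$ against $\nu$.

At least half of $\nu$ lies at height $q(\kappa/2)$ or above. Observations with $T_2<q(\kappa/2)$ and $\sigma_2=-1$ have $\widehat p\le\kappa/2$. The positive terms therefore sum to at least $cnq(\kappa/2)^2-C\log n$.

Negative terms come from observations with $T_2<q(\kappa)$ and $\sigma_2=+1$. Each has absolute value at most $\min(1,\kappa/\widehat p)$. Use the bound one when $\ell_1\le Cx_0$. Otherwise use (11), and sum over dyadic ranges of $\ell_1$. By (10), the total is at most
$$C\Big(nq(\kappa)x_0^2+\log n+\kappa nq(\kappa)+\frac{\kappa\log n}{x_0}\Big)\le Cn\big(\kappa q(\kappa)+\kappa^2\big).$$
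Thus $q(\kappa/2)^2\le C(\kappa q(\kappa)+\kappa^2)$. Induction along $\kappa=2^{-j}\kappa_0$ gives $q(\kappa)\le C\kappa$. Consequently, both marginal distribution functions satisfy
$$\widehat F_j(y)\ge cy\qquad\text{for }Cy_1\le y\le1.\tag{12}$$

*Lower bounds for the quadrants.* Let $Cy_1\le\kappa\le1/4$, and put $a(\kappa)=\sup\{t_1t_2:\widehat F(t)<\kappa\}$, with $\sup\emptyset=0$. The function $\widehat F\vee\kappa$ is a distribution function, since increasing convex transformations preserve nonnegative rectangle increments. The derivative of the log-likelihood toward it is therefore nonpositive.

Write $e=(\kappa-\widehat F)_+$ and $e_j=(\kappa-\widehat F_j)_+$. Each observation contributes to this derivative according to its label.

- For $\sigma=(-1,-1)$, the term is $e/\widehat F\ge0$. It is at least one where $\widehat F<\kappa/2$. These terms sum to at least $cna(\kappa/2)^2-C\log n$.
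- For $\sigma=(-1,+1)$, the term is $-(e-e_1)/(\widehat F_1-\widehat F)\ge-1$. There are at most $Cn\kappa^2$ such observations with $T_1\le C\kappa$. For the others, the term vanishes unless $\widehat F(T)<\kappa$. In that case $T_1T_2\le a(\kappa)$, and (12) bounds its absolute value by $C\kappa/T_1$. Summing over dyadic ranges of $T_1$ gives a total loss of at most $Cn\kappa^2+Cn\kappa a(\kappa)\log n$.
- The case $\sigma=(+1,-1)$ is symmetric.
- For $\sigma=(+1,+1)$, the term is $(e-e_1-e_2)/\widehat p$. It can be negative only if both marginals are below $\kappa$. Then $T\in[0,C\kappa]^2$, $\widehat p\ge1/2$, and the term is at least $-2\kappa$. The total loss is at most $Cn\kappa^2$.

Therefore,
$$a(\kappa/2)^2\le C\big(\kappa^2+\kappa a(\kappa)\log n\big).$$
Induction from $\kappa=1/4$ gives $a(\kappa)\le C\kappa\log n$. By reflection, $\widehat p\ge p_0/(C\log n)$ for all four labels whenever $p_0\ge Cy_1\log n$. This includes all of $\mathcal R$ for large $n$. ∎

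**Proof of Lemma 4.** It suffices to treat the $O(\log n)$ boxes separately and independently. Rescale one box to the unit square. Its intensity is then comparable to its total mass $\Lambda$, where $1\le\Lambda\le n$.

*A Haar decomposition.* Let $H_j$ be the span of the indicators of dyadic rectangles of area $2^{-j}$, and let $\Pi_j$ be the Lebesgue-orthogonal projection onto it. The tensor Haar basis shows that
$$\dim H_j\le(j+1)2^j,\qquad\|\phi\|_\infty^2\le(j+1)2^j\int\phi^2\quad(\phi\in H_j).\tag{13}$$

For a quadrant indicator $\phi=\phi_1\otimes\phi_2$, the projection $\Pi_j\phi$ is a combination of at most $(j+1)^2$ Haar functions taking values in $\{0,\pm1\}$, with bounded coefficients. Write $E_i$ for one-dimensional dyadic averaging at scale $2^{-i}$, with $E_{-1}=0$. Then
$$\phi-\Pi_j\phi=\sum_{i=0}^j(E_i-E_{i-1})\phi_1\otimes(\phi_2-E_{j-i}\phi_2)+(\phi_1-E_j\phi_1)\otimes\phi_2.\tag{14}$$
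This is a combination, with bounded coefficients, of $O(j+1)$ indicators of rectangles of area at most $2^{1-j}$. Every function in the Hardy–Krause unit ball is a signed mixture of quadrant indicators of total weight at most one, so norm bounds on (14) extend to that ball.

*Proof of (3).* Take $2^j\asymp\Lambda\wedge n^{1/3}$. By (10) for $W$ and (14), $|W(\phi-\Pi_j\phi)|\le Ln^{1/3}$. Each Lebesgue-normalized Haar function in $H_j$ has $|W|\le L\sqrt\Lambda$. Cauchy–Schwarz and (13) give $|W(\Pi_j\phi)|\le Ln^{1/6}\|\phi\|_\lambda$.

*Proof of (4).* The claim is trivial on a box with $\Lambda\le C\log^2n$. Otherwise, take $2^j\asymp\Lambda/(C\log^2n)$. By (13) and the matrix Chernoff inequality [19], with high probability,
$$\int\psi^2dN\ge c\int\psi^2d\lambda\qquad\text{for all }\psi\in H_j.$$
By (10) and (14), $\phi-\Pi_j\phi$ has norm at most $L$ in both $L^2(N)$ and $L^2(\lambda)$. The triangle inequality gives (4).

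*Proof of (2).* Take $2^k\asymp\Lambda$. The rectangles in (14), with $j=k$, have bounded intensity, so their contribution is at most $L$. It remains to couple the Haar coefficients in $H_k$ with error at most $L$. These depend only on the counts in a $2^k\times2^k$ grid.

Let $\theta$ be a sufficiently large negative power of $n$. In a cell of intensity $\lambda_e$, replace the Poisson count with a sum of $\lfloor\lambda_e/\theta\rfloor$ independent Bernoulli$(\theta)$ variables. The total variation error over all cells is $O(n^2\theta)$. Let $m$ be the total number of these variables. View $H_k$ as a subspace of $\mathbb R^m$, whose Euclidean norm satisfies $|\phi|^2\asymp m\int\phi^2$.

Represent the centered Bernoulli variables as $\beta_i(\zeta_i)$. Here $\beta$ is an $m$-dimensional Brownian motion, and $\zeta_i$ is the exit time of $\beta_i$ from $(-\theta,1-\theta)$. Put
$$P_s=\operatorname{diag}\big(\mathbf 1\{\zeta_i\ge s\}\big),\qquad\pi_s=\mathbb P\{\zeta_1\ge s\}.$$
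Then $\pi_s\le Ce^{-s}$ and $\int_0^\infty\pi_s\,ds=\theta(1-\theta)$. The centered sum with weights $\phi$ is $\int\langle P_s\phi,d\beta_s\rangle$.

Fix $s$, and set $B=P_s/\sqrt{\pi_s}$ and $d_j=C\log n\,\sqrt{2^j/(m\pi_s)}$. By (13) and the matrix Chernoff inequality, with high probability,
$$\big||B\phi|^2-|\phi|^2\big|\le d_j|\phi|^2\qquad\text{for all }\phi\in H_j\text{ and all }j\le k\text{ with }d_j\le1/4.\tag{15}$$

On this event we construct an orthogonal matrix $O_s$, working through these subspaces in increasing order, with $H_{-1}=\{0\}$. For $w\in H_j\ominus H_{j-1}$, polarization of (15) shows that the projection of $Bw$ onto $BH_{j-1}$ has norm at most $2d_j|w|$. Subtract this projection. The resulting linear map has singular values $1+O(d_j)$, all positive. Define $O_s$ on $H_j\ominus H_{j-1}$ as the isometric factor in its polar decomposition.

The images for different $j$ are orthogonal, so these maps extend to an orthogonal matrix. Since $d_j$ grows geometrically,
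$$|(B-O_s)\phi|\le Cd_j|\phi|\qquad\text{for }\phi\in H_j,\ d_j\le1/4.$$
If (15) fails, put $O_s=I$. We can choose $O_s$ as a measurable function of $(s,P_s)$, so it is predictable.

A Haar function $h$ first appearing in $H_j$ has $|h|^2\asymp m2^{-j}$. Hence, at each fixed time, with high probability,
$$|P_sh-\sqrt{\pi_s}\,O_sh|^2\le C\log^2n.\tag{16}$$
For $d_j\le1/4$, this follows from the preceding bound. For $d_j>1/4$, we have $\pi_s|h|^2\le C\log^2n$, and Bernstein's inequality gives the same bound for $|P_sh|^2$.

By Lévy's characterization, $\int O_s^\top d\beta_s$ is a Brownian motion. Therefore,
$$G(\phi)=\int_0^\infty\sqrt{\pi_s}\,\langle O_s\phi,d\beta_s\rangle$$
is Gaussian with covariance form $\theta(1-\theta)\langle\cdot,\cdot\rangle$. The difference between the centered Bernoulli sum and $G(h)$ is the terminal value of a continuous martingale. Its quadratic variation is the time integral of the left side of (16).

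With high probability, all the variables have stopped by time $C\log n$, and later times contribute at most one. Before that time, the integrand is always at most $4m$. By Fubini's theorem and Markov's inequality, the times at which (16) fails also contribute at most one, with high probability. The quadratic variation is thus at most $C\log^3n$. The exponential martingale inequality and a union bound give an error of at most $C\log^2n$ for all Haar functions in $H_k$.

Finally, add an independent Gaussian variable of variance $O(\theta)$ in each cell to make its variance exactly $\lambda_e$. The total effect is negligible. Extending these cell values to a white noise by conditional sampling gives $W$ and proves (2). ∎
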